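\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vQ}{\vc{Q}}
\newcommand{\vH}{\vc{H}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tr}{\operatorname{tr}}
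\newcommand{\D}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Generic failure of the maximal entropy production principle\\ for the Euler system of gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiodaroli, Feireisl, Kreml, and Markfelder recently found Riemann data, with $c_v=\frac32$, whose self-similar solution does not maximize the entropy production rate. One may ask how common this is, and whether another solution is maximal instead. Firstly, we prove that the self-similar solution is not maximal for any non-constant Riemann data, any $c_v>0$, and any dimension $d\geq2$. If the two initial temperatures differ, bounded entropy admissible solutions attain every non-negative production rate, and no bounded solution is maximal. Self-similar solutions containing a shock are not maximal even under the renormalized entropy inequality. Secondly, for all bounded periodic data with non-constant temperature, we construct global entropy admissible solutions with integrable fluxes and a prescribed total entropy profile. In the corresponding class, such data have no maximal solution.
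\end{abstract}

\section{Introduction}

In more than one space dimension, the second law of thermodynamics does not determine the motion of an inviscid gas from its initial state. This paper examines the stronger requirement that entropy be produced as fast as possible.

\subsection{Euler system}

Let $d\geq2$. The density $\vr$, temperature $\vt$, and velocity $\vv$ of an ideal gas satisfy
\begin{align}
\partial_t\vr+\Div(\vr\vv)&=0,\label{E1}\\
\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vv)+\Grad p&=0,\label{E2}\\
\partial_tE+\Div\big((E+p)\vv\big)&=0,\label{E3}
\end{align}
where $p=\vr\vt$, $E=\frac12\vr|\vv|^2+c_vp$, and $c_v>0$ is a constant. We put $\gamma=1+1/c_v$. The entropy inequality is
\begin{equation}\label{entro}
\partial_t(\vr s)+\Div(\vr s\vv)\geq0,\qquad s=c_v\log\vt-\log\vr .
\end{equation}
A triple $U=(\vr,\vt,\vv)$ with $\vr,\vt>0$ a.e.\ is an \emph{entropy admissible weak solution}, or briefly a \emph{solution}, if all densities and fluxes in \eqref{E1}--\eqref{entro} are locally integrable up to $t=0$ and these relations hold in the weak sense, initial data included. Solutions and data are called \emph{bounded} if $\log\vr,\log\vt,\vv\in L^\infty$.

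As in \cite{CFKM}, admissibility means \eqref{entro} and nothing more. We say explicitly when we impose the \emph{renormalized} inequality
\begin{equation}\label{ren}
\partial_t(\vr b(s))+\Div(\vr b(s)\vv)\geq0\quad\mbox{for all } b\in C^1(\R),\ b'\geq0 .
\end{equation}

\subsection{Ill-posedness of entropy admissible weak solutions}

Convex integration entered fluid mechanics through the work of De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}. It was adapted to isentropic Riemann problems by Chiodaroli, De Lellis, and Kreml \cite{CDK}. For \eqref{E1}--\eqref{E3}, non-uniqueness in the presence of shocks is due to Al Baba et al.\ \cite{AB} and Klingenberg et al.\ \cite{KKMM}. Wild data with piecewise constant density and temperature were constructed by Feireisl et al.\ \cite{FKKM}.

\subsection{Selection by the entropy production rate}

Fix $0<T<\infty$. On the torus $\Omega=\R^d/\mathbb Z^d$ and on $\R^d$, respectively, we measure the total entropy by
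\[
\cS(t)=\int_\Omega\vr s(t,\cdot)\,\D x,\qquad \cS_L(t)=\int_{[-L,L]^d}\vr s(t,\cdot)\,\D x .
\]
We use the criteria of Dafermos \cite{Daf} and DiPerna \cite{DiP} in the form adopted in \cite{CFKM}.

\begin{Definition}[\bf Entropy rate admissibility]\label{D1}
For two solutions on $\Omega$ with the same data, write $U^1\prec U^2$ if there is $\tau\in[0,T)$ such that
\begin{equation}\label{order}
U^1=U^2\ \mbox{ for } t<\tau,\qquad \frac{\D^+}{\D t}\cS^1(\tau)<\frac{\D^+}{\D t}\cS^2(\tau).
\end{equation}
A solution is \emph{entropy rate admissible} if it is maximal for $\prec$. A solution $U^1$ is \emph{DiPerna admissible} if no $U^2$ satisfies $\cS^1\leq\cS^2$ a.e.\ in $(0,T)$ with strict inequality on a set of positive measure. On $\R^d$, the inequalities are required for $\cS_L$ and all large $L$.
\end{Definition}

In \eqref{order}, $\D^+/\D t$ is the essential upper limit of the difference quotients, and the value at $\tau$ is the left limit (the initial value if $\tau=0$). For every competitor $U^2$ constructed below, the upper limit is a limit. We address two problems.

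\subsubsection{Maximal solutions of the Riemann problem}

Consider in $\R^d$ the data
\begin{equation}\label{Rdata}
U_0(x)=U_\pm=(\vr_\pm,\vt_\pm,\vv_\pm)\quad\mbox{for }\pm x_d>0,\qquad \vr_\pm,\vt_\pm>0,\ \vv_\pm\in\R^d .
\end{equation}
Chiodaroli, Feireisl, Kreml, and Markfelder \cite[Theorem 2.1]{CFKM} gave an example, with $c_v=\frac32$ and two strong shocks, in which the 1--D self-similar solution is not entropy rate admissible. They reported the same for $c_v=1$ and conjectured that examples exist for all $c_v\in[1,\frac32]$.

We show that for every $c_v>0$, \emph{every} pair $U_-\neq U_+$ is an example (Theorem \ref{T1}). If $\vt_-\neq\vt_+$, no bounded solution at all is entropy rate admissible (Theorem \ref{T2}). For shocks, the self-similar solution is not rescued by imposing \eqref{ren} (Theorem \ref{T3}).

\subsubsection{Entropy profiles for given initial data}

In \cite[Theorem 3.1]{CFKM}, an entropy profile is realized for piecewise constant $\vr_0,\vt_0$ and an initial velocity produced by the construction. Abbatiello and Feireisl \cite{AF} subsequently obtained families of solutions with increasing entropy profiles, again for constructed initial momenta. The paper \cite{CFKM} ends with the conjecture that generic data may have no entropy rate admissible solution.

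We prescribe the whole initial state, assuming only that it is bounded and that $\vt_0$ is not constant (Theorem \ref{T4}). This proves the conjecture in a class of solutions with integrable, possibly unbounded, fluxes (Corollary \ref{C1}).

\bigskip\hrule\bigskip

Section \ref{R} treats the Riemann problem and Section \ref{EP} treats general data. Both use one convex integration result, which is proved in Section \ref{CI}. Section \ref{C} lists what remains open.

\section{Riemann problem}\label{R}

The 1--D self-similar solution with data \eqref{Rdata} consists of a 1-wave, a contact discontinuity carrying the jump of the tangential velocity, and a 3-wave. Any of these may be absent. The 1- and 3-waves are shocks or rarefactions, and the temperature changes strictly across them. Vacuum can occur only between two rarefactions, and there we set $\vr s=0$. See \cite{Smo}.

For the isentropic system, Chiodaroli and Kreml \cite{CK} found two-shock data whose self-similar solution does not maximize the energy dissipation rate. Markfelder \cite{Mar2} did the same for a local version of the criterion. Non-uniqueness of certain barotropic contact discontinuities was shown by Krupa and Sz\'ekelyhidi \cite{KS} and by Horimoto \cite{Hor}, and Gimperlein \cite{Gim} showed that the entropy rate criterion prefers the resulting solutions. For the full system, uniqueness of self-similar solutions with a contact discontinuity but no shock is listed as open in \cite{CFKM}.

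\subsection{Entropy rate admissibility for arbitrary Riemann data}

Write $[f]=f(U_+)-f(U_-)$. We say that a solution has \emph{production rate} $\sigma$ if, for some $C>0$,
\begin{equation}\label{rate}
\Big|\cS_L(t)-\cS_L(0)-(2L)^{d-1}\big(\sigma-[\vr sv_d]\big)t\Big|\leq CL^{d-2}t^2
\quad\mbox{for a.a. } t>0\mbox{ and all } L\geq Ct .
\end{equation}
Thus $\sigma$ is the entropy produced per unit time and unit area of the initial interface. The self-similar solution has a production rate $\sigma_s\geq0$, the sum of the contributions of its shocks. If two solutions have different production rates, the larger rate wins in both comparisons of Definition \ref{D1}, with $\tau=0$.

\begin{Theorem}[\bf The 1--D self-similar solution is never entropy rate admissible]\label{T1}
Let $d\geq2$, $c_v>0$, and $U_-\neq U_+$. There is $\sigma^*\in(\sigma_s,\infty]$ such that every $\sigma\in[0,\sigma^*)$ is the production rate of infinitely many bounded solutions in $(0,\infty)\times\R^d$ with data \eqref{Rdata}. In particular, the self-similar solution is neither entropy rate admissible nor DiPerna admissible.
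\end{Theorem}

\begin{Theorem}[\bf Non-existence of maximal solutions]\label{T2}
If $\vt_-\neq\vt_+$, then Theorem \ref{T1} holds with $\sigma^*=\infty$. No bounded solution with data \eqref{Rdata} is then entropy rate admissible or DiPerna admissible, even if only bounded competitors are allowed.
\end{Theorem}

\begin{Remark}
Theorem \ref{T1} gives non-uniqueness for all contact discontinuities. It also applies to pure rarefaction waves. The uniqueness theorems for these waves in \cite{CC,FKV} must be understood in the class \eqref{ren}, which provides a minimum principle for $s$. By Theorem \ref{T1}, inequality \eqref{entro} alone does not suffice.
\end{Remark}

For shocks, the failure of maximality does not depend on this distinction.

\begin{Theorem}[\bf Shocks are not maximal among renormalized solutions]\label{T3}
Let $d\geq2$ and $c_v>0$, and suppose the self-similar solution contains a shock of any strength. Then it is neither entropy rate admissible nor DiPerna admissible on $(0,T)$, even if only bounded competitors satisfying \eqref{ren} are allowed.
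\end{Theorem}

\subsection{Convex integration ansatz}

The entropy density
\[
\eta(\vr,p)=\vr s=\vr\big(c_v\log p-(c_v+1)\log\vr\big)
\]
is strictly concave, since $\eta_{\vr\vr}<0$ and its Hessian has determinant $c_v/p^2$. Moreover, $\eta_p=c_v/\vt$.

We regard all densities and fluxes as independent unknowns $z=(\vr,\vm,\tM,E,\vQ,S,\vH)$, with $\tM$ a symmetric matrix, and set
\begin{align*}
\cL z&=\big(\partial_t\vr+\Div\vm,\ \partial_t\vm+\Div\tM,\ \partial_tE+\Div\vQ,\ \partial_tS+\Div\vH\big),\\
Z(\vr,\vv,p)&=\Big(\vr,\ \vr\vv,\ \vr\vv\otimes\vv+p\I,\ \tfrac12\vr|\vv|^2+c_vp,\ \big(\tfrac12\vr|\vv|^2+(c_v+1)p\big)\vv,\ \eta,\ \eta\vv\Big).
\end{align*}
Then \eqref{E1}--\eqref{entro} say that the first three entries of $\cL Z(\vr,\vv,p)$ vanish and the last is non-negative. The point $Z(\vr,\vv,p)$ lies in the affine space $\cZ_p$ defined by
\begin{equation}\label{aff}
E=\tfrac12\tr\tM+\big(c_v-\tfrac d2\big)p .
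\end{equation}
The set of strict subsolution states is
\[
\cU=\Big\{(z,p)\ \Big|\ \vr,p>0,\ \ z\in\cZ_p,\ \ \tR:=\tM-\frac{\vm\otimes\vm}{\vr}-p\I>0,\ \ S<\eta(\vr,p)\Big\}.
\]
No condition is placed on $\vQ$ and $\vH$. This is the key point: oscillations of $\vr$ and $\vv$ at a given pressure can imitate an arbitrarily large heat flux.

\begin{Proposition}[\bf Convex integration]\label{P1}
Let $O\subset(0,\infty)\times\R^d$ be open and non-empty. Let $(\bar z,p)$ be continuous on $O$, with values in a compact subset of $\cU$. Then $O$ is, up to a null set, a countable disjoint union of open cubes $B$ with $\operatorname{diam}B\leq\inf_Bt$, for which the following holds. There are infinitely many measurable pairs $(\vr,\vv):O\to(0,\infty)\times\R^d$, each taking finitely many values, such that $z=Z(\vr,\vv,p)$ satisfies, for every $B$,
\begin{equation}\label{cube}
\cL\big(1_B(z-\bar z)\big)=0\ \mbox{ in }\mathcal D'(\R^{1+d}),\qquad \int_B|z|\leq C\int_B(1+|\bar z|).
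\end{equation}
The constant $C$ depends only on $c_v$, $d$, and a bound for $|\log\bar\vr|+|\log p|+|\bar\vm|+|\bar\tM|$.

If $\bar\vr$ is constant and the components $S,\vH$ are omitted throughout, the same holds with $\vr=\bar\vr$.
\end{Proposition}

Extend $z-\bar z$ by zero outside $O$. If it is locally integrable in $\R^{1+d}$, summing \eqref{cube} gives $\cL(z-\bar z)=0$ in $\R^{1+d}$. Hence $z$ inherits the balance laws and the initial data of $\bar z$. Testing \eqref{cube} with functions of $t$ also gives
\begin{equation}\label{slice}
\int1_B\,(\vr s-\bar S)(t,\cdot)\,\D x=0\quad\mbox{for a.a. } t\mbox{ and all } B.
\end{equation}

\subsection{Self-similar subsolutions}

Put $\xi=x_d/t$. A \emph{profile} is a bounded piecewise continuous function $W=(\vr,\vm,\tM,p)$ of $\xi\in\R$ with $\inf\vr>0$, $\inf p>0$, and $\tR\geq0$, which takes the values corresponding to $U_\pm$ for large $\pm\xi$ and satisfies
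\begin{equation}\label{ode}
m_d'=\xi\vr',\qquad(\tM\vc e_d)'=\xi\vm'\quad\mbox{in }\mathcal D'(\R).
\end{equation}
These are the balances of mass and momentum. With $E$ given by \eqref{aff}, define
\begin{gather*}
\cE[W]=\int_\R(E-E_0)\,\D\xi+[(E+p)v_d],\qquad
\cP[W]=\int_\R\big(\eta(\vr,p)-\eta_0\big)\,\D\xi+[\vr sv_d],\\
\cF[W]=\cP[W]-\frac{\cE[W]}{\vt_+},\qquad \sigma^*=\sup_W\cF[W].
\end{gather*}
Here $E_0,\eta_0$ are the step functions given by the data. Profiles form a convex set, on which $\cE$ is affine and $\cP$ and $\tR$ are concave. In the absence of vacuum, the self-similar solution is a profile $W_s$ with $\cE[W_s]=0$ and $\cP[W_s]=\sigma_s$.

For any $g$, the increment
\begin{equation}\label{incr}
\delta_g=\big(g'',\ \xi g''-g',\ \xi^2g''-2\xi g'+2g\big)
\end{equation}
can be added to $(\vr,m_d,M_{dd})$ without violating \eqref{ode}.

\begin{Lemma}\label{L1}
For every large $N$ there is a profile $W^N$ that agrees with the data for $|\xi|>N$ and satisfies $\tR\geq\I$ for $|\xi|<N$.
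\end{Lemma}

\begin{proof}
Start with step functions. Let $(\vr,m_d,M_{dd})$ jump by $\alpha_\pm(1,\pm N,N^2)$ at $\pm N$ and by $(\alpha_0,0,0)$ at $0$. For $i<d$, let $(m_i,M_{id})$ jump by $\beta_{i,\pm}(1,\pm N)$ at $\pm N$. Then \eqref{ode} holds, and the end states match if
\[
2\alpha_\pm=\frac{[M_{dd}]}{N^2}\pm\frac{[m_d]}N,\qquad\alpha_0=[\vr]-\alpha_+-\alpha_-,\qquad2\beta_{i,\pm}=[m_i]\pm\frac{[M_{id}]}N .
\]
For $0<\pm\xi<N$ we get $\vr=\vr_\pm+O(1/N)$, $\vm=O(1)$, and $|M_{dd}|\leq C_1N$, with $C_1>0$ independent of $N$.

Now add \eqref{incr} with $g=C_1N(1-\xi^2/N^2)_+^2$. On $(-N,N)$ this changes $\vr$ by $O(1/N)$, $m_d$ by $O(1)$, and $M_{dd}$ by $C_1N(2+6\xi^4/N^4)$. Taking $p=1$ there, we have $R_{dd}\geq2$ for large $N$. The entries $M_{ij}$ with $i,j<d$ do not occur in \eqref{ode}. Choosing this block to be a large multiple of the identity gives $\tR\geq\I$.
\end{proof}

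\subsubsection{Adding heat to a constant state}

Suppose a profile equals a constant state with $\tR=0$ and temperature $\vt_*$ on an open interval $J$. Let $g\in C_c^\infty(J)$, with $\delta_g$ uniformly small. On $J$, add $\delta_g$ to $(\vr,m_d,M_{dd})$, keep the tangential velocity, and put
\[
v_d=m_d/\vr,\qquad p=M_{dd}-m_d^2/\vr,\qquad\vm=\vr\vv,\qquad\tM=\vr\vv\otimes\vv+p\I .
\]
The result is a profile, because on $J$ the tangential equations in \eqref{ode} are multiples of the first one.

Both $E$ and $\eta$ are now smooth functions of $(\vr,m_d,M_{dd})$. At the constant state, their derivatives with respect to $M_{dd}$ are $c_v$ and $c_v/\vt_*$. Since $\int\delta_g\,\D\xi=(0,0,6\int g\,\D\xi)$, Taylor's formula shows that the functionals change by
\begin{equation}\label{heat}
\Delta\cE=q+O\big(\|\delta_g\|_{L^2}^2\big),\qquad\Delta\cP=\frac q{\vt_*}+O\big(\|\delta_g\|_{L^2}^2\big),\qquad q=6c_v\int g\,\D\xi .
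\end{equation}

In the far field, $q$ need not be small. Take $G\in C_c^\infty(1,2)$ with $6c_v\int G=1$, and $g(\xi)=qN^{-1}G(\pm\xi/N)$. Then $\delta_g=O(1/N)$ on an interval of length $N$. Thus, for every profile and every fixed $q\in\R$, we can achieve
\begin{equation}\label{far}
\Delta\cE=q+O(1/N),\qquad\Delta\cP=\frac q{\vt_\pm}+O(1/N).
\end{equation}

\subsubsection{Energy and entropy balance}

\begin{Lemma}\label{L2}
If $0\leq\sigma<\sigma^*$, then infinitely many bounded solutions have production rate $\sigma$.
\end{Lemma}

\begin{proof}
Choose $W$ with $\cF[W]>\sigma$. Apply \eqref{far} in the right far field, with $q=-\cE[W]\pm\ep$ and $\ep>0$ small. This gives two profiles with $\cP>\sigma$, one with $\cE>0$ and one with $\cE<0$.

Fix $N$ so large that Lemma \ref{L1} applies and both profiles agree with the data for $|\xi|>N$. Replace each by its convex combination with $W^N$, where $W^N$ has a weight $\kappa>0$ so small that these strict inequalities persist. A convex combination of the two results is a profile with
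\[
\cE=0,\qquad\cP>\sigma,\qquad\tR\geq\kappa\I\ \mbox{ on }(-N,N).
\]
Let $\chi=(2N)^{-1}1_{(-N,N)}$ and $S=\eta(\vr,p)-(\cP-\sigma)\chi$. Starting from the values of the left state, define $Q_d,H_d$ by
\[
Q_d'=\xi E',\qquad H_d'=\xi S'+\sigma\chi .
\]
These functions are bounded and piecewise continuous, because $\xi E'=(\xi E)'-E$ and likewise for $S$. Their total increments are
\[
-\int(E-E_0)\,\D\xi=[(E+p)v_d],\qquad-\int(S-\eta_0)\,\D\xi+\sigma=[\vr sv_d],
\]
so they take the values of the right state for $\xi>N$. Let the tangential components of $\vQ,\vH$ vanish on $(-N,N)$ and be those of the data elsewhere.

We have obtained a field $\bar z(x_d/t)$ that attains the Riemann data and satisfies $\cL\bar z=(0,0,0,\sigma t^{-1}\chi(x_d/t))$. Outside the wedge $|x_d|<Nt$, it is given by the constant states $U_\pm$. Proposition \ref{P1} applies in the wedge, with the finitely many planes of discontinuity removed, and yields infinitely many bounded solutions.

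For $\bar S$ in place of $\vr s$, the left-hand side of \eqref{rate} vanishes when $L\geq Nt$. By \eqref{slice}, the difference comes only from cubes whose time slice meets the lateral boundary of $[-L,L]^d$. These slices lie within distance $t$ of that boundary and in $|x_d|<Nt$. They contribute $O(L^{d-2}t^2)$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

By Lemma \ref{L2}, Theorem \ref{T1} follows once we show $\sigma^*>\sigma_s$.

\subsubsection{Different temperatures}

Start from any profile and apply \eqref{far} in the left far field. Then $\cF$ changes by $q(1/\vt_--1/\vt_+)+O(1/N)$. As $q\in\R$ is arbitrary, $\sigma^*=\infty$.

To finish the proof of Theorem \ref{T2}, let $U$ be any bounded solution. We use the classical relative entropy
\begin{equation}\label{rel}
\cH(U|\tilde U)=\frac{\vr|\vv-\tilde\vv|^2}{2\tilde\vt}+c_v\vr\Big(\frac\vt{\tilde\vt}-1-\log\frac\vt{\tilde\vt}\Big)+\vr\log\frac\vr{\tilde\vr}-\vr+\tilde\vr .
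\end{equation}
It equals $-\vr s$ plus an affine function of $(\vr,\vr\vv,E)$ whose coefficients depend smoothly on $\tilde U$. For constant $\tilde U$, relations \eqref{E1}--\eqref{entro} therefore give
\[
\partial_t\cH+\Div\big(\cH\vv+\tilde\vt^{-1}(p-\tilde p)(\vv-\tilde\vv)\big)\leq0 .
\]
Since $U$ is bounded, $\cH$ is comparable to $|U-\tilde U|^2$, so the flux is bounded by $c\cH$ for some $c$. Taking $\tilde U=U_\pm$ and integrating over backward cones of speed $c$, we get $U=U_\pm$ for $\pm x_d>ct$. Hence
\[
\cS_L(t)-\cS_L(0)\leq C_U(2L)^{d-1}t\quad\mbox{for a.a. } t\mbox{ and all } L.
\]
By \eqref{rate}, any solution with production rate $\sigma>C_U+[\vr sv_d]$ beats $U$ in both senses of Definition \ref{D1}. This proves Theorem \ref{T2}.

\subsubsection{Equal temperatures}

Let $\vt_-=\vt_+=\theta$. There are three cases.

\emph{Case 1: there is a shock or a rarefaction, and no vacuum.} Between that wave and the contact speed, $W_s$ is constant on an open interval $J$, with temperature $\vt_*\neq\theta$. Take $G\in C_c^\infty(J)$ with $6c_v\int G=1$, and $g=qG$. By \eqref{heat}, the new profile has
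\[
\cF=\sigma_s+q(1/\vt_*-1/\theta)+O(q^2).
\]
This exceeds $\sigma_s$ for small $q$ of the appropriate sign.

\emph{Case 2: there is only a contact discontinuity.} Then $p_-=p_+$, $\vr_-=\vr_+=\vr$, and $v_{-,d}=v_{+,d}=u$. The vector $\vc w=(\vv_+-\vv_-)/2$ is tangential and non-zero. In the spirit of \cite{Sz,Hor}, replace $W_s$ on $|\xi-u|<h$ by the constant state with density $\vr$ and
\[
\vm=\tfrac12\vr(\vv_-+\vv_+),\qquad p=p_+-2\vr h^2,\qquad\tR=\tfrac12\vr(\vc w-2h\vc e_d)\otimes(\vc w-2h\vc e_d).
\]
There $\tM\vc e_d=u\vm+p_+\vc e_d-\vr h\vc w$. At $\xi=u\pm h$, the jumps of $\vm$ and $\tM\vc e_d$ are $\vr\vc w$ and $(u\pm h)\vr\vc w$, so \eqref{ode} holds. The new energy density differs from the mean of the two old ones by $-\frac14\vr|\vc w|^2+O(h^2)$. Thus
\[
\cE=-\tfrac12h\vr|\vc w|^2+O(h^3),\qquad\cP=O(h^3),
\]
and $\cF>0=\sigma_s$ for small $h>0$.

\emph{Case 3: vacuum occurs.} Then $\sigma_s=0$. With $\eta(0,0)=0$, the function $W_s$ still satisfies \eqref{ode} and $\cE[W_s]=\cP[W_s]=0$.

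Consider the isothermal Euler system, $p=\theta\vr$, with data $(\vr_\pm,\vv_\pm)$. For all such data it has a self-similar entropy solution with density bounded away from zero, see \cite{Nis,Smo}; the tangential velocity jumps along a particle path. This solution defines a profile $W_{\rm iso}$. Up to a multiple of $\vr$, the quantity $E-\theta\eta$ is the isothermal energy $\frac12\vr|\vv|^2+\theta\vr\log\vr$. The isothermal energy inequality thus reads
\[
\partial_t(E-\theta\eta)+\partial_{x_d}\big((E-\theta\eta+p)v_d\big)\leq0 .
\]
Integrating it gives $\cF[W_{\rm iso}]\geq0$.

The mean $\frac12(W_s+W_{\rm iso})$ is a profile. Inside the rarefaction fans of $W_s$ the temperature is below $\theta$, so the two pairs $(\vr,p)$ differ there and the concavity inequality for $\eta$ is strict. In the vacuum region we have $\eta(\vr/2,p/2)\geq\eta(\vr,p)/2$. Hence the mean has $\cF>0$. This completes the proof of Theorem \ref{T1}. \qed

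\subsection{Proof of Theorem \ref{T3}}

It suffices to treat data forming a single shock, and to find a bounded solution that satisfies \eqref{ren}, equals the data outside a wedge, and has a larger production rate. Indeed, in the general case we insert this wedge at the position of the shock at a time $\tau<T$. If $T-\tau$ is small, it meets no other wave before time $T$.

After a reflection, the shock is a 3-shock, with state $1$ on the left, state $0$ on the right, and $p_1>p_0$. All mean states below have the same tangential velocity. Write $V=1/\vr$ and $u=v_d$. We use constant states with
\[
\tR=r\I,\qquad P=p+r,\qquad e=(c_vp+\tfrac d2r)V,\qquad\vQ=(E+P)\vv+q\vc e_d .
\]
Ordinary states have $r=q=0$. Across a front with mass flux $j>0$ and speed $u+jV$, the Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
[u]=-j[V],\qquad[P]=j[u],\qquad[q]=j\big([e]+\langle P\rangle[V]\big).
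\end{equation}
Here $[\cdot]$ is the right value minus the left value at the front, and $\langle\cdot\rangle$ is their mean. The front produces entropy at the rate $-j[s]$.

\subsubsection{Weakening the shock}

Let $P\leq p_1$ be close to $p_1$. Connect state $1$ by a 1-rarefaction to pressure $P$ and velocity $u(P)$. Then $u'(p_1)=-1/j_*$, where $j_*^2=\gamma p_1/V_1$. Cross a contact discontinuity to the ordinary state $a$ with specific volume $V_a$, where
\[
j=\frac{P-p_0}{u(P)-u_0},\qquad V_a=V_0-\frac{P-p_0}{j^2}.
\]
The first two conditions in \eqref{RH} hold between $a$ and $0$. Define
\[
q(P)=j\Big(\frac{P+p_0}2(V_0-V_a)-c_v(PV_a-p_0V_0)\Big),\qquad\sigma(P)=j(s_a-s_0)+\frac{q(P)}{\vt_0}.
\]
Thus $q(P)$ is the energy left over at the front, which we shall deposit as heat in the cold gas ahead. At $P=p_1$ we recover the original shock, so $q(p_1)=0$ and $\sigma(p_1)=\sigma_s$.

Put $\Delta p=p_1-p_0$, $\Delta V=V_0-V_1$, and $\Delta s=s_1-s_0$. At $P=p_1$ we have $\Delta V=\Delta p/j^2$. With $\mu=j/j_*$, differentiation at $P=p_1$ gives
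\[
j'=\frac{j(1+\mu)}{\Delta p},\qquad V_a'=\frac{1+2\mu}{j^2},\qquad\vt_1s_a'=c_vV_1+(c_v+1)p_1V_a'=\frac{(c_v+1)p_1(1+\mu)^2}{j^2}.
\]
Consequently,
\begin{align*}
q'&=j\big((1+\mu)\Delta V-\vt_1s_a'\big)=j(1+\mu)\Delta V\Big(1-(c_v+1)(1+\mu)\frac{p_1}{\Delta p}\Big)<0,\\
\sigma'&=\frac{j(1+\mu)\Delta V}{\vt_0}\Big(\frac{\vt_0\Delta s}{\Delta p\,\Delta V}+1-(1+\mu)\beta\Big),\qquad\beta=(c_v+1)\frac{p_1}{\Delta p}\Big(1-\frac{\vt_0}{\vt_1}\Big).
\end{align*}
We claim that $\sigma'<0$. The internal energy is convex in $(V,s)$, so
\[
\tfrac12(p_0+p_1)\Delta V=e_1-e_0\geq\vt_0\Delta s+p_0\Delta V .
\]
Hence the first term in the bracket of $\sigma'$ is at most $\frac12$. Next, let $\omega=p_1/p_0>1$ and $k=2c_v+1>1$. The Hugoniot relation $V_1/V_0=(\omega+k)/(k\omega+1)$ yields
\[
\beta=\frac{(k+1)(\omega+1)}{2(\omega+k)}>1,\qquad\mu^2=\frac{\omega+k}{(k+1)\omega},\qquad\beta\mu^2=\frac{\omega+1}{2\omega}>\frac12 .
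\]
So $(\beta\mu)^2>\frac12$ and $(1+\mu)\beta>\frac32$, which proves the claim. We may therefore fix $P<p_1$ with
\[
q(P)>0,\qquad s_a>s_0,\qquad\sigma(P)>\sigma_s .
\]

\subsubsection{A fast precursor}

For large $N$ and $0\leq y\leq2q(P)/(c_vV_0)$, insert between $a$ and $0$ a state $c$ with
\[
P_c=p_0+\frac yN,\qquad u_c=u_0+\frac y{N^2},\qquad V_c=V_0-\frac y{N^3},\qquad r_c=\frac1{N^2}.
\]
Between $c$ and $0$, the first two conditions in \eqref{RH} hold with mass flux $N$. The third requires $q_c=c_vV_0y+O(1/N)$.

Redefine $j$ and $V_a$ using $(P_c,u_c,V_c)$ in place of $(p_0,u_0,V_0)$. The third condition between $a$ and $c$ then requires $q_c=q(P)+O(1/N)$. Both expressions for $q_c$ are continuous in $y$, and the errors are uniform. By the intermediate value theorem they agree at some $y=y_N$, and $y_N\to q(P)/(c_vV_0)$. It follows that
\[
N(s_c-s_0)=\frac{c_vy_N}{p_0}+O(1/N)\to\frac{q(P)}{\vt_0}>0 .
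\]
For large $N$ the wave speeds are correctly ordered, $s_a>s_c>s_0$, and the total production $j(s_a-s_c)+N(s_c-s_0)$ exceeds $\sigma_s$.

Apply the last part of Proposition \ref{P1} in the wedge occupied by $c$. We obtain bounded weak solutions of \eqref{E1}--\eqref{E3} with the same $\vr$ and $p$ as the mean field, and hence with the same $\cS_L$. The velocity perturbation is divergence free and supported in a wedge where $\vr b(s)$ is constant. So the left-hand side of \eqref{ren} equals that of the mean field, which is non-negative because $s_a>s_c>s_0$. \qed

\section{Weak solutions with prescribed data and entropy profile}\label{EP}

We now work on $\Omega=\R^d/\mathbb Z^d$. Let $\mathcal W$ be the class of solutions for which $U(t,\cdot)$ is bounded for a.a.\ $t$, with a bound that may depend on $t$. It contains all bounded solutions. Its members have integrable fluxes and satisfy the local energy balance \eqref{E3}.

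\begin{Theorem}[\bf Global solutions with given entropy profile]\label{T4}
Let $d\geq2$ and $c_v>0$. Let $(\vr_0,\vt_0,\vv_0)$ be bounded data with total entropy $\cS_0$, and suppose $\vt_0$ is not constant. Then there is $\kappa>0$ with the following property. For every continuous non-decreasing $\Sigma$ with $0\leq\Sigma(t)\leq\min\{\sqrt t,\kappa\}$, there are infinitely many solutions in $(0,\infty)\times\Omega$ with these data that are bounded on compact subsets of $(0,\infty)\times\Omega$ and satisfy
\[
\cS(t)=\cS_0+\Sigma(t)\quad\mbox{for a.a. } t>0 .
\]
\end{Theorem}

\begin{Corollary}[\bf Generic non-existence]\label{C1}
If the data are bounded and $\vt_0$ is not constant, then no solution in $\mathcal W$ is entropy rate admissible within $\mathcal W$.
\end{Corollary}

Such data are open and dense among bounded data in every $L^q$ topology, $1\leq q\leq\infty$. They include smooth data. This does not contradict weak--strong uniqueness, because the solutions of Theorem \ref{T4} need not be bounded as $t\to0$ and need not satisfy \eqref{ren}. For a recent existence theorem for admissible solutions of the incompressible system, see \cite{Inc}.

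To prove Theorem \ref{T4}, we construct $t_1>0$ and fields $(\vr,\vm,\tM,p,S^\flat)$, smooth on $(0,t_1]\times\Omega$ and on $[t_1,\infty)\times\Omega$, with the following properties. Here $E$ is given by \eqref{aff}.
\begin{itemize}
\item[(A)] The linear mass and momentum equations hold, $\vr,p>0$, $\tR>0$, and $\int_\Omega E\,\D x$ is constant.
\item[(B)] $S^\flat\leq\eta(\vr,p)$ and $\int_\Omega S^\flat\,\D x>\cS_0+\min\{\sqrt t,\sqrt{t_1}\}$.
\item[(C)] $(\vr,\vm,E,S^\flat)$ is continuous across $t=t_1$ and tends in $L^1(\Omega)$ to $(\vr_0,\vr_0\vv_0,E_0,\vr_0s_0)$ as $t\to0$.
\end{itemize}

\subsection{Initial layer}

\subsubsection{Free transport}

As in kinetic schemes \cite{Per}, let
\[
f(t,x,\zeta)=f_0(x-t\zeta,\zeta),\qquad f_0(x,\zeta)=\frac{\vr_0(x)}{(2\pi\vt_0(x))^{d/2}}\exp\Big(-\frac{|\zeta-\vv_0(x)|^2}{2\vt_0(x)}\Big),
\]
and
\[
(\vr^f,\vm^f,\tM^f,\vQ^f)=\int_{\R^d}\big(1,\ \zeta,\ \zeta\otimes\zeta,\ \tfrac12|\zeta|^2\zeta\big)f\,\D\zeta .
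\]
These moments satisfy the linear mass and momentum equations, and $\partial_t\frac12\tr\tM^f+\Div\vQ^f=0$. The substitution $y=x-t\zeta$ shows that they are smooth for $t>0$.

The function $f$ lies between two fixed Gaussians in $\zeta$. Hence the moments are bounded, and both $\vr^f$ and the least eigenvalue $\ell$ of $\tM^f-\vm^f\otimes\vm^f/\vr^f$ have positive lower bounds. At each Lebesgue point of the data, the moments converge to those of $f_0$ as $t\to0$. In particular, $\ell\to p_0$ a.e.

\begin{Lemma}\label{L3}
Let $h$ be bounded and continuous on $(0,t_0]\times\Omega$, with $h(t,\cdot)\to h_0$ a.e.\ as $t\to0$, and let $\ep>0$. After decreasing $t_0$, there is a smooth $h^\flat$ such that
\[
\inf h-\ep\leq h^\flat\leq h,\qquad\partial_th^\flat\in L^1((0,t_0)\times\Omega),\qquad h^\flat(t,\cdot)\to h_0\mbox{ a.e. as } t\to0 .
\]
\end{Lemma}

\begin{proof}
By dominated convergence, choose $\tau_k\downarrow0$ with $\|\sup_{t\leq\tau_k}|h(t,\cdot)-h_0|\|_{L^1}\leq2^{-k}$. The minimum of $h$ over $t\in[\tau_{k+2},\tau_k]$ is continuous in $x$. Let $q_k$ be a smooth function lying below this minimum, within $\ep2^{-k}$ of it. Then $\sum_k\|q_k-h_0\|_{L^1}<\infty$, and so $q_k\to h_0$ a.e.

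Take a smooth partition of unity $(\chi_k)$ on $(0,\tau_2]$ subordinate to the intervals $(\tau_{k+2},\tau_k)$, with $\int|\chi_k'|\leq2$. Put $h^\flat=\sum_k\chi_kq_k$. Its time derivative is $\sum_k\chi_k'(q_k-h_0)$, which is integrable.
\end{proof}

\subsubsection{Moving heat from warm to cold gas}

Apply Lemma \ref{L3} to $\ell$ to obtain $p^\flat\leq\ell$ with a positive lower bound. Since $\vt_0$ is not constant, there is $\psi\in C^\infty(\Omega)$ with
\[
\int_\Omega\psi\,\D x=0,\qquad c_v\int_\Omega\frac\psi{\vt_0}\,\D x=5 .
\]
Apply Lemma \ref{L3} also to $h_1=\eta(\vr^f,p^\flat)$ and $h_2=c_v\psi\vr^f/p^\flat$. Then $\int_\Omega h_1^\flat\to\cS_0$ and $\int_\Omega h_2^\flat\to5$ as $t\to0$. Define $b(t)$, which tends to zero with $t$, by
\[
c_vb=\big(c_v-\tfrac d2\big)\int_\Omega(p_0-p^\flat)\,\D x-\tfrac d2t .
\]
Let $a(t)>0$ be smooth and non-decreasing for $t>0$, with $a(0+)=0$. It will be fixed below. Let $A''=a$ and $A(0)=A'(0)=0$, and set
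\[
\vr=\vr^f+A\Delta_x\psi,\quad\vm=\vm^f-A'\Grad\psi,\quad\tM=\tM^f+(a\psi+b+t)\I,\quad p=p^\flat+a\psi+b .
\]
The linear mass and momentum equations hold. For small $t$, the fields are bounded and $\vr,p$ have positive lower bounds. Since $A+A'\leq2ta$, we also have $\tR\geq(t-Cta)\I>0$ for small $t$. Furthermore,
\begin{equation}\label{Ediff}
E-\tfrac12\tr\tM^f=\big(c_v-\tfrac d2\big)p^\flat+c_v(a\psi+b)+\tfrac d2t .
\end{equation}
This function has constant mean and an integrable time derivative. Thus (A) holds for small $t$.

Taylor's formula gives, for small $t$,
\[
\eta(\vr,p)\geq h_1+ah_2-C_0(a^2+|b|+t),
\]
with $C_0$ independent of the choice of $a$. We choose $a$ so that, near $t=0$,
\[
a(t)\geq\sqrt t+C_0(|b(t)|+t)+\Big|\int_\Omega h_1^\flat(t,\cdot)\,\D x-\cS_0\Big| .
\]
This is possible because the right-hand side tends to zero. Fix $t_1$ so small that all of the above holds on $(0,t_1]$, together with $C_0a\leq1$ and $\int_\Omega h_2^\flat>4$. Then
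\[
S^\flat=h_1^\flat+a(h_2^\flat-2)
\]
satisfies (B) on $(0,t_1]$ and has an integrable time derivative. The limits in (C) hold as well.

Finally, interpolate between $S^\flat$ and $\eta(\vr,p)$ with a cut-off in time, so that $S^\flat=\eta(\vr,p)$ on $[t_1/2,t_1]$. This preserves (B).

\subsection{Continuation to all times}

Let $\vr_1$, $\vm_1=\vr_1\vv_1$, $p_1$, $\tR_1$, $E_1$ be the values at $t_1$. Choose $\ep>0$ with $d\ep<\min\tr\tR_1$, and put
\[
\tilde p=p_1+\frac{\tr\tR_1-d\ep}{2c_v}>p_1,\qquad\mbox{so that}\qquad E_1=\tfrac12\vr_1|\vv_1|^2+c_v\tilde p+\tfrac d2\ep .
\]

\subsubsection{A smoothed Galerkin approximation}

Let $X_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$ in each variable. Let $K_n\geq0$ be the corresponding Fej\'er kernel. Put $\vu^n=K_n*\vv_1+\vc c_n$ and $p^n=\tilde p+c_n$. The constants $\vc c_n,c_n\to0$ are chosen so that $(\vr_1,\vu^n,p^n)$ has the same total momentum and energy as $(\vr_1,\vv_1,\tilde p)$.

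Starting from $(\vr_1,\vu^n,p^n)$ at $t_1$, we solve for $(r,\vu,\pi)$, with $\vu(t)\in X_n$, the system
\begin{gather*}
\partial_tr+\Div(r\vu)=0,\qquad\partial_t\pi+\vu\cdot\Grad\pi+\gamma\pi\Div\vu=0,\\
\frac{\D}{\D t}\int_\Omega r\vu\cdot\boldsymbol\varphi\,\D x=\int_\Omega(r\vu\otimes\vu+\pi\I):\Grad\boldsymbol\varphi\,\D x\quad\mbox{for all }\boldsymbol\varphi\in X_n .
\end{gather*}
This is the usual Galerkin scheme for compressible flows, cf.\ \cite{Fei}. Given $\vu$, the method of characteristics gives smooth positive $r,\pi$ that depend on $\vu$ in a locally Lipschitz way. The last equation has an invertible mass matrix, so the contraction principle gives a local smooth solution.

The ratio $\pi/r^\gamma$ is transported. Hence $\int_\Omega\eta(r,\pi)$ is constant and $\pi\geq cr^\gamma$ with $c>0$. Testing with $\vu$ shows that $\int_\Omega(\frac12r|\vu|^2+c_v\pi)$ is constant. So $r$ stays in a weakly compact subset of $L^\gamma$ consisting of non-negative functions of fixed positive mass. A non-zero element of $X_n$ vanishes only on a null set. By compactness, $\int_\Omega r|\vu|^2\geq c(n)\|\vu\|_{X_n}^2$ with $c(n)>0$. Thus $\vu$ stays bounded in $X_n$, and the solution is global.

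For $t\geq t_1$, define
\[
(\vr,\vm,\tM,p)=K_n*\big(r,\ r\vu,\ r\vu\otimes\vu+(\pi+\ep)\I,\ \pi\big).
\]
The translates of $K_n\vc e_i$ belong to $X_n$, so the linear momentum equation holds exactly, as does the mass equation. Jensen's inequality gives
\begin{equation}\label{jen}
\tR\geq\ep\I,\qquad\int_\Omega\eta(\vr,p)\,\D x\geq\int_\Omega\eta(\vr_1,p^n)\,\D x .
\end{equation}
The total energy equals $\int_\Omega E_1$. Thus (A) holds for $t\geq t_1$.

\subsubsection{Matching at $t_1$}

The jumps $(\delta\vr,\delta\vm,\delta E)$ at $t_1$ have zero mean and tend to zero in every $C^k$ as $n\to\infty$. Define functions of zero mean by
\[
\Delta_x\phi_0=\delta\vr,\qquad-\Grad\phi_1+\Delta_x\vc h=\delta\vm,\quad\Div\vc h=0,\qquad\phi_2=\tfrac2d\,\delta E .
\]
Let $\chi(t)$ be smooth, zero for $t\leq t_1/2$ and equal to one near $t_1$. Put
\[
\phi=\chi\,\big(\phi_0+(t-t_1)\phi_1+\tfrac12(t-t_1)^2\phi_2\big).
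\]
For $t\leq t_1$, keep $p$ and add to $(\vr,\vm,\tM)$ the field
\[
\Big(\Delta_x\phi,\ \ -\Grad\partial_t\phi+\chi\Delta_x\vc h,\ \ \partial_t^2\phi\,\I-\chi'(\Grad\vc h+\Grad\vc h^{\mathsf T})\Big).
\]
This field solves the linear mass and momentum equations, leaves the total energy unchanged, and removes the three jumps. It tends to zero uniformly. So, for large $n$, (A) and (B) persist on $[t_1/2,t_1]$, with $S^\flat=\eta(\vr,p)$ computed from the corrected density.

For $t>t_1$, put $S^\flat=\eta(\vr,p)-\delta\eta$, where $\delta\eta(x)$ is the remaining jump of $\eta(\vr,p)$ at $t_1$. As $n\to\infty$, we have $\delta\eta\to\eta(\vr_1,\tilde p)-\eta(\vr_1,p_1)>0$ uniformly. By \eqref{jen}, uniformly in $t>t_1$,
\[
\int_\Omega S^\flat\,\D x\geq\int_\Omega\eta(\vr_1,p_1)\,\D x-o(1)>\cS_0+\sqrt{t_1}
\]
for large $n$. Fixing such an $n$, we have (A), (B), and (C).

\subsection{Energy and entropy balance}

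Let $\kappa=\sqrt{t_1}$ and let $\Sigma$ be as in Theorem \ref{T4}. Write $S^\circ=S^\flat-\int_\Omega S^\flat\,\D x$, and define
\[
\vQ=\vQ^f-\Grad\Delta_x^{-1}\partial_t\big(E-\tfrac12\tr\tM^f\big),\qquad S=S^\circ+\cS_0+\Sigma(t),\qquad\vH=-\Grad\Delta_x^{-1}\partial_tS^\circ .
\]
The arguments of $\Delta_x^{-1}$ have zero mean. They are integrable near $t=0$, by \eqref{Ediff} and the construction of $S^\flat$. The operator $\Grad\Delta_x^{-1}$ is convolution with an $L^1$ kernel, so $\vQ$ and $\vH$ are integrable near $t=0$.

By (A) and (C), the resulting field $\bar z$ attains the initial data and satisfies $\cL\bar z=(0,0,0,\Sigma')$. By (B), $S<\eta(\vr,p)$. On each slab $(2^it_1,2^{i+1}t_1)\times(0,1)^d$, $i\in\mathbb Z$, the pair $(\bar z,p)$ is continuous and ranges in a compact subset of $\cU$. Apply Proposition \ref{P1} on every slab and extend periodically. The constant in \eqref{cube} is uniform for $i<0$, so $z$ is integrable up to $t=0$. Hence $z$ defines a solution, and \eqref{slice} gives $\cS=\cS_0+\Sigma$. Theorem \ref{T4} is proved. \qed

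\subsection{Proof of Corollary \ref{C1}}

Let $U\in\mathcal W$. We first show that $\vt(t,\cdot)$ is non-constant for a set of times of positive measure.

For a smooth state $\tilde U(x)$, the function $\cH(U|\tilde U)+\vr s$ is affine in $(\vr,\vr\vv,E)$ with smooth coefficients, see \eqref{rel}. The fluxes are integrable, and $\cS(t)\geq\cS_0$ for a.a.\ $t$. The weak formulation therefore yields
\[
\operatorname*{ess\,lim\,sup}_{t\to0}\int_\Omega\cH(U(t)|\tilde U)\,\D x\leq\int_\Omega\cH(U_0|\tilde U)\,\D x .
\]
Let $\tilde U_k$ be mollifications of $U_0$, converging boundedly and a.e. Suppose $\vt(t,\cdot)$ were constant for a.a.\ $t$. Then we could choose such times $\tau_k$ with $\int_\Omega\cH(U(\tau_k)|\tilde U_k)\,\D x\to0$. Along a subsequence, \eqref{rel} gives first $\vr(\tau_k)\to\vr_0$ and then $\vt(\tau_k)\to\vt_0$ a.e. So $\vt_0$ would be constant, a contradiction.

We can thus pick a Lebesgue point $\tau\in(0,T)$ of $t\mapsto(\vr,\vr\vv,E,\vr s)\in L^1(\Omega)$ at which $U(\tau)$ is bounded, $\vt(\tau)$ is non-constant, and the monotone function $\cS$ has a finite derivative. Apply Theorem \ref{T4} to the data $U(\tau)$, with $\Sigma(t)=\min\{\Lambda t,\sqrt t,\kappa\}$ and $\Lambda>\cS'(\tau)$. Following $U$ up to time $\tau$ and the new solution afterwards gives $U^2\in\mathcal W$ with $U\prec U^2$. \qed

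\section{Convex integration}\label{CI}

It remains to prove Proposition \ref{P1}. The scheme of localized plane waves and Baire category is that of \cite{DS1}. The energy flux was treated as an independent unknown by Gebhard and Kolumb\'an \cite{GK}, who found that it adds no constraint to the incompressible relaxation, and by Markfelder \cite{Mar2} for the isentropic system. The principle that pairwise compatible states give access to their whole convex hull appears in \cite{Mar1}. Solutions with finitely many states go back to Luo, Xie, and Xin \cite{LXX}. Here we let the density oscillate at a given pressure, which frees the entropy flux as well.

\subsection{The convex hull}

For $(z,p)\in\cU$, put $\vu=\vm/\vr$ and $\vc w_i=(d\,\tR/\vr)^{1/2}\vc e_i$. The mean of the $2d$ points $Z(\vr,\vu\pm\vc w_i,p)$ has the form $(\vr,\vm,\tM,E,\vQ^*,\eta,\vH^*)$. Define
\[
\Gamma(z,p)=\frac1{2d}\sum_{i,\pm}|Z(\vr,\vu\pm\vc w_i,p)|+|\vQ-\vQ^*|+(\eta-S)+|\vH-\vH^*| .
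\]
This function is continuous on $\cU$, and $\Gamma+1\leq C(1+|z|)$ with $C$ as in Proposition \ref{P1}.

Fix $p$. Let $\mathcal C\subset\cZ_p\times\R$ be the convex hull of all pairs $(Z(\vr,\vv,p),r)$ with $r\geq|Z(\vr,\vv,p)|$. For a unit vector $\vn$ and a fixed $\bar\vr>0$, consider the three sequences
\begin{equation}\label{seq}
(\vr,\vv)=(\bar\vr,k\vn),\qquad(k,0),\qquad(e^{k^3},-k\vn),\qquad k\to\infty .
\end{equation}
Along each, $|Z|\to\infty$ and $Z/|Z|$ converges to a unit vector $\hat z$. Its only non-zero component is, respectively, $\vQ=\vn$, $S=-1$, or $\vH=\vn$. For the third sequence, note that $|\vH|\sim(c_v+1)k^4\vr$, while all other components are $O(k^3\vr)$.

Each $(\hat z,1)$ is therefore a recession direction of the closed convex set $\overline{\mathcal C}$, and so is $(0,1)$. Adding these directions to the mean above, we see that $\overline{\mathcal C}$ contains
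\[
\{(z,r)\mid(z,p)\in\cU,\ r>\Gamma(z,p)\}.
\]
This set is open in $\cZ_p\times\R$. By convexity, it lies in the interior of $\mathcal C$.

Given $(z_0,p_0)\in\cU$, write $(z_0,\Gamma(z_0,p_0)+\frac12)$ as the barycentre of a non-degenerate simplex in $\mathcal C$, and expand its vertices as convex combinations. We obtain distinct states $(\vr_i,\vv_i)$, $i=1,\dots,N$, and weights such that, with $Z_i(p)=Z(\vr_i,\vv_i,p)$,
\begin{equation}\label{weights}
z=\sum_i\lambda_iZ_i(p),\qquad\lambda_i>0,\qquad\sum_i\lambda_i=1,\qquad\sum_i\lambda_i|Z_i(p)|<\Gamma(z,p)+1
\end{equation}
at $(z,p)=(z_0,p_0)$. Moreover, the points $Z_i(p_0)$ affinely span $\cZ_{p_0}$.

Hence the map $\mu\mapsto\sum_i\mu_iZ_i(p)$, from $\{\sum_i\mu_i=0\}$ to the linear space $\cZ_0$, is onto for $p$ near $p_0$. It has a linear right inverse $\mathcal T_p$ depending continuously on $p$. Replacing $\lambda$ by $\lambda+\mathcal T_p(z-\sum_i\lambda_iZ_i(p))$, we get \eqref{weights} on a neighbourhood of $(z_0,p_0)$ in $\cU$, with the same states and continuous weights.

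Finitely many such neighbourhoods cover the range of $(\bar z,p)$. Take a Whitney decomposition of $O$. Subdivide each of its cubes into finitely many cubes $B$, so that $(\bar z,p)(\overline B)$ lies in one neighbourhood. Then $\operatorname{diam}B\leq\inf_Bt$. On each $\overline B$ we have continuous weights $\bar\lambda$ satisfying \eqref{weights} for $(\bar z,p)$.

\subsection{Localized plane waves}

Let $\hat z=Z_i(p)-Z_j(p)\in\cZ_0$ for a fixed value of $p$. Since $d\geq2$, there is a unit vector $\vn\perp\vv_i-\vv_j$. Put $c=\vv_i\cdot\vn$ and $\theta=\vn\cdot x-ct$. The two states have the same pressure and normal velocity, so
\[
\hat\vm\cdot\vn=c\hat\vr,\qquad\hat\tM\vn=c\hat\vm,\qquad\hat\vQ\cdot\vn=c\hat E,\qquad\hat\vH\cdot\vn=c\hat S .
\]
Thus the operators
\[
L_0=\hat\vr\partial_t+\hat\vm\cdot\Grad,\quad L_1=\hat\vm\partial_t+\hat\tM\Grad,\quad L_2=\hat E\partial_t+\hat\vQ\cdot\Grad,\quad L_3=\hat S\partial_t+\hat\vH\cdot\Grad
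\]
annihilate functions of $\theta$. For $\chi\in C_c^\infty(\R^{1+d})$, let $\Psi=k^{-4}\chi\sin(k\theta)$, $D=\vn\cdot\Grad$, and
\[
\vc g=(L_1D-\vn L_0\partial_t)\Psi,\qquad\mathsf A=D\vc g\otimes\vn+\vn\otimes D\vc g-(\Div\vc g)\,\vn\otimes\vn .
\]
Then $\Div\mathsf A=D^2\vc g$. Define
\[
w_k=\hat zD^4\Psi-\Big(0,\ \ \vn L_0D^3\Psi,\ \ D\mathsf A,\ \ \tfrac12D\tr\mathsf A,\ \ \vn\big(L_2D^3\Psi-\tfrac12\partial_t\tr\mathsf A\big),\ \ 0,\ \ \vn L_3D^3\Psi\Big).
\]
Direct differentiation shows that $\cL w_k=0$. Moreover, $w_k$ takes values in $\cZ_0$ and is supported in $\operatorname{supp}\chi$. Each term in the large bracket is a fourth-order operator applied to $\Psi$, with one of $L_0,\dots,L_3$ as a factor. Hence, uniformly,
\begin{equation}\label{wave}
w_k=\chi\sin(k\theta)\,\hat z+O(1/k).
\end{equation}

\subsection{Baire category argument}

Fix a cube $B$. Let $X$ be the set of continuous maps $\lambda$ from $\overline B$ to the open probability simplex such that $z_\lambda=\sum_i\lambda_iZ_i(p)$ satisfies
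\[
z_\lambda-\bar z\in C_c^\infty(B),\qquad\cL(z_\lambda-\bar z)=0 .
\]
It contains $\bar\lambda$. We claim that for $\lambda\in X$ and $i\neq j$ there are $\lambda^k\in X$ with
\begin{equation}\label{pert}
\lambda^k\rightharpoonup\lambda\ \mbox{ in } L^2(B),\qquad\liminf_{k\to\infty}\|\lambda^k-\lambda\|_{L^2}^2\geq\frac1{16}\int_B(\lambda_i\lambda_j)^2 .
\end{equation}

Divide $B$ into small equal cubes $B_l$ with centres $y_l$. Let $\chi_l\in C_c^\infty(B_l)$ take values in $[0,\frac12(\lambda_i\lambda_j)(y_l)]$, with the largest value attained on at least half of $B_l$. Let $w_k$ be the sum over $l$ of the waves \eqref{wave} with cut-off $\chi_l$ and pressure $p(y_l)$. The phase $\theta$ does not depend on $l$. Put $h_k=\sum_l\chi_l\sin(k\theta)$ and
\[
\lambda^k=\lambda+h_k(e_i-e_j)+\mathcal T_p\Big(w_k-h_k\big(Z_i(p)-Z_j(p)\big)\Big),
\]
where $e_i,e_j$ are basis vectors of $\R^N$. Then $z_{\lambda^k}=z_\lambda+w_k$ and $\lambda^k\rightharpoonup\lambda$.

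By \eqref{wave} and uniform continuity of $p$, the last term in $\lambda^k$ is uniformly as small as we wish, provided the division is fine and $k$ is large. For a fine division we also have $|h_k|\leq\frac34\min\{\lambda_i,\lambda_j\}$. Thus $\lambda^k\in X$ for large $k$. Finally,
\[
\|h_k(e_i-e_j)\|_{L^2}^2\to\sum_l\int\chi_l^2\geq\frac18\sum_l(\lambda_i\lambda_j)^2(y_l)|B_l| ,
\]
which gives \eqref{pert} for a fine division.

Let $\overline X$ be the weak closure of $X$ in $L^2(B)$, a compact metrizable space. The identity map from $\overline X$ to $L^2(B)$ with the norm topology is a pointwise limit of continuous maps, namely mollifications. By Baire's theorem, its points of continuity are dense.

Let $\lambda$ be such a point. Approximate it weakly by elements of $X$, and perturb these using \eqref{pert} along a diagonal sequence. Both sequences converge to $\lambda$ weakly, and therefore strongly. Hence $\lambda_i\lambda_j=0$ a.e.\ for all $i\neq j$. This means that $z_\lambda=Z(\vr,\vv,p)$, where $(\vr,\vv)$ takes only the values $(\vr_i,\vv_i)$.

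The equation in \eqref{cube} passes to weak limits. If $\lambda$ is weakly close to $\bar\lambda$, then \eqref{weights} gives
\[
\int_B|z_\lambda|=\int_B\sum_i\lambda_i|Z_i(p)|<\int_B\big(\Gamma(\bar z,p)+1\big),
\]
which is the estimate in \eqref{cube}. There are infinitely many such $\lambda$, because the points of continuity accumulate at $\bar\lambda$, which is not one of them. Choosing one on each cube proves the main assertion.

For the last assertion, omit $S,\vH$ and work in the affine subspace $\vr=\bar\vr$. Only the first sequence in \eqref{seq} is needed, so all states have density $\bar\vr$. The density component of $w_k$ then vanishes, and the rest of the proof is unchanged. \qed

\section{Conclusion}\label{C}

For every $c_v>0$ and $d\geq2$, the picture is now as follows:
\begin{itemize}
\item the entropy rate criterion rejects every non-constant 1--D self-similar solution, and it rejects those containing a shock even under \eqref{ren}, see Theorems \ref{T1} and \ref{T3};
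\item for the open dense set of Riemann data with $\vt_-\neq\vt_+$, it rejects every bounded solution, see Theorem \ref{T2};
\item for bounded periodic data with non-constant temperature, it rejects every solution in $\mathcal W$, see Corollary \ref{C1}.
\end{itemize}

The last two statements confirm the non-existence conjecture of \cite{CFKM} in their respective classes. Both rest on the fact that \eqref{entro} permits an effective heat conduction of unlimited strength. We have not settled the conjecture for general data when all competitors must be uniformly bounded, nor in the class \eqref{ren}. It also remains open whether a maximal bounded solution exists for non-constant Riemann data with $\vt_-=\vt_+$.

\begin{thebibliography}{99}

\bibitem{AF} A.~Abbatiello, E.~Feireisl. On ``discrete'' solutions of the Euler system of gas dynamics. arXiv:2608.00126.

\bibitem{AB} H.~Al Baba, C.~Klingenberg, O.~Kreml, V.~M\'acha, S.~Markfelder. Nonuniqueness of admissible weak solution to the Riemann problem for the full Euler system in two dimensions. \emph{SIAM J. Math. Anal.} 52 (2020).

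\bibitem{CC} G.-Q.~Chen, J.~Chen. Stability of rarefaction waves and vacuum states for the multidimensional Euler equations. \emph{J. Hyperbolic Differ. Equ.} 4 (2007).

\bibitem{CDK} E.~Chiodaroli, C.~De Lellis, O.~Kreml. Global ill-posedness of the isentropic system of gas dynamics. \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{CFKM} E.~Chiodaroli, E.~Feireisl, O.~Kreml, S.~Markfelder. Maximal entropy production principle and the Euler system of gas dynamics. arXiv:2605.26687.

\bibitem{CK} E.~Chiodaroli, O.~Kreml. On the energy dissipation rate of solutions to the compressible isentropic Euler system. \emph{Arch. Ration. Mech. Anal.} 214 (2014).

\bibitem{Daf} C.~M.~Dafermos. The entropy rate admissibility criterion for solutions of hyperbolic conservation laws. \emph{J. Differential Equations} 14 (1973).

\bibitem{DS1} C.~De Lellis, L.~Sz\'ekelyhidi Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).

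\bibitem{DS2} C.~De Lellis, L.~Sz\'ekelyhidi Jr. On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{DiP} R.~J.~DiPerna. Measure-valued solutions to conservation laws. \emph{Arch. Ration. Mech. Anal.} 88 (1985).

\bibitem{Fei} E.~Feireisl. \emph{Dynamics of Viscous Compressible Fluids.} Oxford University Press, 2004.

\bibitem{FKKM} E.~Feireisl, C.~Klingenberg, O.~Kreml, S.~Markfelder. On oscillatory solutions to the complete Euler system. \emph{J. Differential Equations} 269 (2020).

\bibitem{FKV} E.~Feireisl, O.~Kreml, A.~Vasseur. Stability of the isentropic Riemann solutions of the full multidimensional Euler system. \emph{SIAM J. Math. Anal.} 47 (2015).

\bibitem{GK} B.~Gebhard, J.~J.~Kolumb\'an. On bounded two-dimensional globally dissipative Euler flows. arXiv:2109.14495.

\bibitem{Gim} H.~Gimperlein. Admissibility criteria for convex integration fan solutions and contact discontinuities in the Euler equation. arXiv:2608.02482.

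\bibitem{Inc} \emph{Global existence of admissible weak solutions for the incompressible Euler equations.} Preprint, arXiv:2612.15427.

\bibitem{Hor} K.~Horimoto. Non-uniqueness of admissible weak solutions to the two-dimensional barotropic compressible Euler system with contact discontinuities. arXiv:2603.23921.

\bibitem{KKMM} C.~Klingenberg, O.~Kreml, V.~M\'acha, S.~Markfelder. Shocks make the Riemann problem for the full Euler system in multiple space dimensions ill-posed. \emph{Nonlinearity} 33 (2020).

\bibitem{KS} S.~G.~Krupa, L.~Sz\'ekelyhidi Jr. Contact discontinuities for 2-D isentropic Euler are unique in 1-D but wildly non-unique otherwise. Preprint, 2024.

\bibitem{LXX} T.~Luo, C.~Xie, Z.~Xin. Non-uniqueness of admissible weak solutions to compressible Euler systems with source terms. \emph{Adv. Math.} 291 (2016).

\bibitem{Mar1} S.~Markfelder. \emph{Convex Integration Applied to the Multi-Dimensional Compressible Euler Equations.} Lecture Notes in Math. 2294, Springer, 2021.

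\bibitem{Mar2} S.~Markfelder. A new convex integration approach for the compressible Euler equations and failure of the local maximal dissipation criterion. arXiv:2311.00851.

\bibitem{Nis} T.~Nishida. Global solution for an initial boundary value problem of a quasilinear hyperbolic system. \emph{Proc. Japan Acad.} 44 (1968).

\bibitem{Per} B.~Perthame. Boltzmann type schemes for gas dynamics and the entropy property. \emph{SIAM J. Numer. Anal.} 27 (1990).

\bibitem{Smo} J.~Smoller. \emph{Shock Waves and Reaction--Diffusion Equations.} 2nd ed., Springer, 1994.

\bibitem{Sz} L.~Sz\'ekelyhidi Jr. Weak solutions to the incompressible Euler equations with vortex sheet initial data. \emph{C. R. Math. Acad. Sci. Paris} 349 (2011).

\end{thebibliography}

\end{document}
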